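\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\title[Trimmed ergodic sums over translation surfaces]{Trimmed ergodic sums for functions with power singularities over translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ergodic sums of a non-negative, non-integrable function can obey a strong law only after their largest terms are removed. Auer and Schindler studied how many terms must be removed over a circle rotation. We treat the interval exchanges induced by an arbitrary translation surface in almost every direction. This covers every rational billiard and almost every interval exchange. For $\frac1x$ one term suffices. For $x^{-\beta}$ with $\beta>1$, removing $(\log N)^s$ terms gives a strong law, uniform in the starting point, exactly when $s>1$. The finer threshold depends on the surface. It is always below $\log N\exp((\log\log N)^\gamma)$ for some $\gamma<1$. For a typical slit torus of genus two it has this form with the exact exponent $\frac23$, and is therefore larger than for a typical rotation.
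\end{abstract}
\maketitle

\part{Results}

\section{Introduction}

\subsection{Motivation}

Let $T$ be an ergodic transformation of a probability space and let $f\ge0$ have infinite integral. The sums $S_N(f)=\sum_{n=0}^{N-1}f\circ T^n$ then satisfy no strong law of large numbers, whatever the normalisation \cite{Aar}. To recover a law one \emph{trims}: let $S_N^k(f)$ be the sum of the $N-k$ smallest of the $N$ terms. A sequence of integers $k(N)=o(N)$ gives a \emph{trimmed strong law} if, for some $d_N>0$,
\[
\frac{S_N^{k(N)}(f)(x)}{d_N}\longrightarrow1\qquad\text{for almost every }x .
\]
The law is called \emph{uniform} if the convergence is uniform in $x$, and \emph{weak} if it is only required to hold in measure. Auer and Schindler \cite{AS} showed that a suitable $k(N)$ always exists, and asked for the best one.

\begin{problem}
How slowly can $k(N)$ grow, and what is $d_N$?
\end{problem}

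They studied this for $x^{-\beta}$ over circle rotations, and proposed looking for further methods that do not rely on mixing. Rotations are the return maps of linear flows on tori. Here we take up the problem for linear flows on all translation surfaces. Their return maps are interval exchange transformations (IETs), which are never mixing \cite{Kat}. In higher genus they also fail the Denjoy--Koksma inequality \cite{Zor}, on which \cite{AS} is built.

\subsection{Background}

For independent variables distributed as $\frac1x$, one trimmed term is enough \cite{Mor}. For $x^{-\beta}$ with $\beta>1$ it is enough that $k(N)/\log\log N\to\infty$ \cite{HM}. There are versions of these laws for the Gauss map \cite{DV}, for $\psi$-mixing processes \cite{AN}, for maps with a spectral gap \cite{KS}, and for exponentially mixing systems \cite{AL}.

Without mixing, the closest results are the following.
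\begin{itemize}
\item For almost every rotation, one term is enough for $\frac1x$. For $\beta>1$ and monotone $k(N)$ there is an exact criterion in terms of partial quotients. Both results are in \cite{AS}. By that criterion and the Borel--Bernstein theorem, $k(N)=\lceil\log N(\log\log N)^2\rceil$ works for almost every rotation.
\item For almost every IET, sums of functions with singularities of type $\frac1x$ at the discontinuities grow like $N\log N$ outside small exceptional sets depending on $N$ \cite{Ulc,Rav,KKU}. Sums with the closest visits removed are estimated in \cite{BU}. These papers use Diophantine conditions on Rauzy--Veech induction that are verified for almost every length vector, and so do not cover a prescribed surface or billiard table.
\item Chaika and Constantine \cite{CC} proved strong laws for shrinking targets over IETs, by means of a quantitative form of the Boshernitzan--Veech criterion for unique ergodicity \cite{Bos,Vee87}.
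\end{itemize}
We know of no earlier determination of trimming rates for $\beta>1$ in higher genus.

\subsection{General results}

Write $\lambda$ for Lebesgue measure and $|J|$ for the length of an interval. Let $T$ be a minimal IET of $[0,1)$. Fix a set $D\ni0$ of $d$ points that cuts $[0,1)$ into intervals, closed on the left, on which $T$ is a translation. Following Boshernitzan, let $e(n)$ be the least distance between distinct points of
$D_n=\{1\}\cup\bigcup_{|i|\le n}T^iD$. Put
\[
\eps_j=2^je(2^j),\qquad W(a,b)=\sum_{j\ge0,\ a\le2^j\le b}\eps_j .
\]
For a rotation, $W(a,b)$ is comparable, up to an additive constant, to the number of continued fraction denominators in $[a,b]$. The following estimate replaces the Denjoy--Koksma inequality.

\begin{theorem}\label{disc}
There is a constant $C_d$ with the following property. Let $r\in(0,1)$ and suppose that $W=W(1/r,N)\ge C_d$. Then for every interval $J$ with $|J|\ge r$ and every $x$,
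\[
\big|S_N(1_J)(x)-N|J|\big|\le \frac{C_d}{W}\,N|J| .
\]
\end{theorem}

Unlike in \cite{CC}, no fixed lower bound for $\eps_j$ along a sequence of scales is imposed. We shall need to use scales with $\eps_j\to0$. The sum $W$ is a counterpart of the integral of the squared systole in Trevi\~no's criterion \cite{Tre}.

For $\beta\ge1$, let $\F_\beta^m$ be the class of measurable $f:[0,1)\to[0,\infty]$ such that $\{f>t\}$ is a union of at most $m$ intervals for all large $t$, and
\[
\lambda(f>t)\sim(c_f/t)^{1/\beta}\quad(t\to\infty)\qquad\text{for some }c_f>0 .
\]
Let $\F_\beta=\bigcup_m\F^m_\beta$. Thus $x^{-\beta}\in\F^1_\beta$ with $c_f=1$. The class $\F_\beta^m$ contains the sums of $m$ one-sided or two-sided power singularities of order $\beta$ at arbitrary positions.

\begin{theorem}\label{gen}
Let $T$ be a minimal IET and $f\in\F^m_\beta$.
\begin{enumerate}
\item[(i)] If $\beta>1$, $k(N)=o(N)$ and $W(N/k(N),N)\to\infty$, then
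\begin{equation}\label{unif}
\frac{S_N^{k(N)}(f)(x)}{d_N}\to1\ \text{ uniformly in }x,\qquad d_N=\frac{c_f}{\beta-1}N^\beta k(N)^{1-\beta}.
\end{equation}
\item[(ii)] If $\beta=1$ and $W(N^{1-\eta},N)\to\infty$ for every $\eta>0$, then $S_N(f)/(N\log N)\to c_f$ in measure.
\item[(iii)] If $\beta=1$, $W(N/\log^2N,N)\to\infty$, and
\begin{equation}\label{series}
\sum_{j\ge1,\ \eps_j<j^{-1/2}}\frac{\log j}{j}<\infty,
\end{equation}
then $S_N^m(f)/(N\log N)\to c_f$ almost everywhere.
\end{enumerate}
\end{theorem}

For rotations, the hypothesis of (ii) is the Roth type condition, which is also necessary \cite{AS}. In general we claim only sufficiency. A condition similar to \eqref{series} appears in \cite{CC}.

\begin{remark}\label{one}
Suppose that $P\subset D$ is disjoint from $T^lD$ for all $l\ge1$, and that for large $t$ each component of $\{f>t\}$ has a point of $P$ in its closure. Then \textup{(iii)} holds with $S_N^1$ in place of $S_N^m$. This applies to singularities at the discontinuities of an IET satisfying Keane's condition.
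\end{remark}

\section{Trimming for translation surfaces}

\subsection{Background}

We refer to \cite{MT} for the standard facts in this subsection. Let $X$ be a compact connected translation surface of area one. A \emph{section} is a finite union $I$ of straight segments that meet each other, and the cone points, only at their endpoints. Let $\Sigma$ consist of the cone points and these endpoints. A \emph{saddle connection} is a segment joining points of $\Sigma$ with no such point in its interior.

If no saddle connection has direction $\theta$, the linear flow in direction $\theta$ is minimal and its return time to $I$ is bounded. Parametrise the segments by normalised transverse measure and place them side by side. The return map becomes a minimal IET $T_\theta$ of $[0,1)$. For $D$ we take the left endpoints of the segments, together with the points whose trajectory meets $\Sigma$ no later than its first return. The billiard map of a rational polygon in a given direction is of this form, with $X$ the unfolding and $I$ the union of the unfolded sides.

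\subsection{The function $\frac1x$}

The theorem of Diamond and Vaaler \cite{DV} has an analogue on every surface.

\begin{theorem}\label{main1}
Let $X$ be any translation surface and $I$ any section. For almost every $\theta$, the following holds over $T_\theta$ for all $m$ and all $f\in\F_1^m$:
\[
\lim_{N\to\infty}\frac{S_N^m(f)(x)}{N\log N}=c_f\qquad\text{for almost every }x .
\]
Moreover $S_N(f)/(N\log N)\to c_f$ in measure.
\end{theorem}

In particular one term is removed for $\frac1x$. This is optimal by \cite{Aar}.

\subsection{The function $x^{-\beta}$ for $\beta>1$}

For $\gamma\in(0,1)$ put
\[
k_\gamma(N)=\log N\,\exp\big((\log\log N)^\gamma\big).
\]

\begin{theorem}\label{main2}
Let $X$ be any translation surface and $I$ any section. There is $\gamma<1$, depending only on the genus and on $\#\Sigma$, such that for almost every $\theta$ the following holds over $T_\theta$, for all $\beta>1$ and $f\in\F_\beta$.
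\begin{enumerate}
\item[(a)] If $k_\gamma(N)\le k(N)=o(N)$ for large $N$, the uniform law \eqref{unif} holds.
\item[(b)] If $1\le k(N)=O(\log N)$, the convergence in \eqref{unif} fails even in measure, and no other normalisation gives a uniform law.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $\beta>1$ and $s>0$. Let $T$ be the billiard map of any rational polygon in almost every direction, or almost any IET with a given irreducible permutation. Then $S_N^1(\frac1x)\sim N\log N$ almost everywhere. For $x^{-\beta}$, the sequence $k(N)=\lceil(\log N)^s\rceil$ gives a uniform law if and only if $s>1$.
\end{corollary}

One might expect the last factor of $k_\gamma$ to be replaceable by a power of $\log\log N$, as it is for rotations. This is false already in genus two. Consider Veech's skew products \cite{Vee69},
\[
T_{\alpha,b}(x,i)=\big(x+\alpha,\ i+1_{[1-b,1)}(x)\big),\qquad (x,i)\in\T\times\Z/2\Z .
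\]
They are the return maps, in direction $(\alpha,1)$, of the surface $X_b$ obtained by gluing two square tori crosswise along a horizontal slit of length $b$. We regard them as IETs by placing the two circles side by side, each with length $\frac12$. Define $f_\beta(x,0)=x^{-\beta}$ and $f_\beta(x,1)=0$, so that $f_\beta\in\F_\beta^1$.

\begin{theorem}\label{slit}
Let $\beta>1$. There is $c>0$ such that the following holds over $T_{\alpha,b}$ for almost every $(\alpha,b)\in(0,1)^2$.
\begin{enumerate}
\item[(a)] If $k(N)=o(N)$ and
\[
\frac{\log\big(k(N)/\log N\big)}{(\log\log N)^{2/3}}\to\infty,
\]
then the uniform law \eqref{unif} holds for every $f\in\F_\beta$.
\item[(b)] If $k(N)\le\log N\exp\big(c(\log\log N)^{2/3}\big)$ for large $N$, then $f_\beta$ satisfies no trimmed weak law, for any normalisation.
\end{enumerate}
\end{theorem}

Pulling $f_\beta$ back to unramified covers of $X_b$ gives the obstruction in (b) in every genus $g\ge2$.

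\subsection{Comparison of results to literature}

The table lists sufficient trimming sequences. The last three rows refer to almost every parameter or direction, and $\omega(N)$ is any sequence tending to infinity, subject to $k(N)=o(N)$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
 & $\frac1x$ & $x^{-\beta}$, $\beta>1$\\ \hline
independent variables \cite{Mor,HM} & $1$ & $\omega(N)\log\log N$\\ \hline
rotations \cite{AS} & $1$ & $\log N\,(\log\log N)^2$\\ \hline
slit tori & $1$ & $\log N\,\exp\big(\omega(N)(\log\log N)^{2/3}\big)$\\ \hline
every translation surface & $1$ & $\log N\,\exp\big((\log\log N)^{\gamma}\big)$
\end{tabular}
\end{center}

Over a rotation, the law for $x^{-\beta}$ is broken by a single large partial quotient. Over a slit torus it is also broken by a chain of about $(\log\log N)^{2/3}$ moderately large ones, along which the two sheets barely communicate. This is a finite-time version of the mechanism behind the non-ergodic directions of \cite{Vee69,Che}, and such chains are much more frequent than a single large quotient of the same total size.

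Theorem \ref{main2} settles the power of $\log N$ on every surface. We determine the second-order exponent only for slit tori; its value for almost every IET of higher genus remains open.

\part{Proofs}

\section{General trimmed laws}

\begin{lemma}\label{sep}
We have $\eps_j\le\frac12$ for all $j$, and $|T^ix-x|\ge e(n)$ for all $x$ and $1\le i\le n$.
\end{lemma}

\begin{proof}
The set $D_n$ has at least $2n+2$ points, which gives the first claim. Let $y$ be the largest point of $\bigcup_{0\le l<i}T^{-l}D$ with $y\le x$. Then $T^ix-x=T^iy-y$, and $y$, $T^iy$ are distinct points of $D_n$.
\end{proof}

Let $D'\supset D$ have $d'$ points. Let $\PP_n$ be the partition of $[0,1)$ into intervals cut by $\bigcup_{0\le i<n}T^{-i}D'$, and let $w_j$ be $2^j$ times the length of the shortest atom of $\PP_{2^j}$. Since $\PP_n$ has between $n$ and $nd'$ atoms, $w_j\le1$. Write $\A_n=\frac1nS_n$. The next proof adapts Nash's method for heat kernels \cite{Nas}.

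\begin{lemma}\label{nash}
Let $J\neq\emptyset$ be a union of atoms of $\PP_1$, and let $u=1_J/|J|-1$. If $j_0\ge1$ and $\Omega=\sum_{j=j_0}^{j_1}w_j\ge4$, then $\|\A_n^2u\|_\infty\le128d'/\Omega$ for $n=2^{j_1-1}$.
\end{lemma}

\begin{proof}
For $n=2^{j-1}$ put $E_j=\|\A_nu\|_2^2$ and $s_j=\|\A_n^2u\|_\infty$. Let $U$ denote composition with $T$. Since $\A_{2n}=\frac12(1+U^n)\A_n$, the sequence $s_j$ is non-increasing, and
\[
\|(U^n-1)\A_nu\|_2^2=4(E_j-E_{j+1}).
\]
Since $\A_n^*=U^{1-n}\A_n$ and $\|u\|_1\le2$, we also have $E_j=\langle U^{1-n}\A_n^2u,u\rangle\le2s_j$.

The function $G=\A_n^2u$ has mean zero and is constant on the atoms of $\PP_{2n-1}$. Form a graph on these atoms as follows: each atom $B$ of $\PP_{2n}$ is an edge, joining the atom that contains $B$ to the atom that contains $TB$. The graph is connected because $T$ is minimal. Hence $s_j$ is at most the sum, over all edges $B$, of the constant value of $|UG-G|$ on $B$. There are at most $2nd'$ edges, each of measure at least $w_j/2n$. Also $UG-G=\frac1n(U^n-1)\A_nu$. The Cauchy--Schwarz inequality gives
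\begin{equation}\label{poinc}
w_js_j^2\le4n^2d'\,\|UG-G\|_2^2=16d'(E_j-E_{j+1}).
\end{equation}

We may assume $E_{j_1}>0$, since otherwise $s_{j_1}=0$. Combining \eqref{poinc} with $E_j\le2s_j$, for $j<j_1$ we get
\[
\frac1{E_{j+1}}-\frac1{E_j}\ge\frac{E_j-E_{j+1}}{E_j^2}\ge\frac{w_j}{64d'} .
\]
Choose $i$ such that the sums of $w_j$ over $[j_0,i)$ and over $[i,j_1]$ are both at least $\Omega/4$. The first range gives $E_i\le256d'/\Omega$. Summing \eqref{poinc} over the second gives $s_{j_1}^2\Omega/4\le16d'E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
We approximate $J$ by arcs with random endpoints. View $[0,1)$ as a circle and fix two arcs of length $r/W$. Choose $p$ and $q$ in them, uniformly and independently, and put $D'=D\cup\{p,q\}$. Let $[j_0,j_1]$ be the range of $j$ with $W/r\le2^{j+1}\le N/W$. By Lemma \ref{sep}, for large $W$,
\[
\sum_{j=j_0}^{j_1}\eps_{j+1}\ge W-\log_2W-1\ge W/2 .
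\]

Fix $j$ in this range. Put $n=2^j$, $e=e(2n)\le r/W$ and $\rho=e/100$. The sets $D_{2n}$ and $O=\{T^lp:|l|\le n\}$ are $e$-separated. The $\rho$-neighbourhood of such a set covers less than a tenth of either arc. So with probability at least $\frac12$, both $p$ and $q$ are at distance at least $\rho$ from $D_{2n}$, and $q$ is at distance at least $\rho$ from $O$.

In that event, for $0\le i<n$, the map $T^{-i}$ is a translation on $(q-\rho,q+\rho)$. The image contains no point of $D_n$ and no point $T^{-i'}p$ with $0\le i'<n$. In the same way $T^{-i}p$ is at distance at least $\rho$ from $D_n$. Two endpoints of atoms that lie on the orbit of $p$, or on that of $q$, are separated by Lemma \ref{sep}. Hence every atom of $\PP_n$ has length at least $\rho$, and $w_j\ge\eps_{j+1}/200$.

Taking expectations, we find $p,q$ for which $\Omega\ge W/800$. Let $J'$ be the arc $[p,q)$ and put $n=2^{j_1-1}\le N/2W$. By Lemma \ref{nash}, the function $\A_n^2(1_{J'})/|J'|$ is everywhere within $s=O_d(1/W)$ of $1$. The operator $\A_n^2$ is a weighted average over $2n-1$ consecutive iterates. Summing along an orbit, we obtain
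\[
(N-2n)(1-s)\le \frac{S_N(1_{J'})(x)}{|J'|}\le(N+2n)(1+s).
\]
For the lower bound in the theorem, place the two arcs just inside the ends of $J$. For the upper bound, place them just outside. If there is no room for this, then $|J|\ge1-2r/W$ and the upper bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Put $F(t)=\lambda(f>t)$ and $\nu_N(t)=\#\{0\le i<N:f(T^ix)>t\}$. Then
\begin{equation}\label{layer}
S_N^k(f)(x)=\int_0^\infty(\nu_N(t)-k)_+\,dt .
\end{equation}
Suppose that $K=K(N)=o(N)$ and $W(N/K,N)\to\infty$. We apply Theorem \ref{disc} with $r=K/N$. An interval shorter than $r$ is the difference of two intervals with lengths in $[r,2r]$. So there are $t_0$ and $\zeta_N\to0$ such that
\begin{equation}\label{count}
|\nu_N(t)-NF(t)|\le\zeta_N\big(NF(t)+K\big)\qquad\text{for all $x$ and all }t\ge t_0 .
\end{equation}
The range $t\le t_0$ contributes $O(N)$ to \eqref{layer}, which is negligible in all three cases.

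(i) Take $K=k=k(N)$. By \eqref{count}, $\nu_N(t)-k$ lies between the two numbers $(1\mp\zeta_N)NF(t)-(1\pm\zeta_N)k$. The claim follows, because
\[
\int_0^\infty(aF(t)-b)_+\,dt\sim\frac{c_f}{\beta-1}a^\beta b^{1-\beta}\qquad\text{as }a/b\to\infty .
\]

(ii) We can choose $K$ with $\log K=o(\log N)$. Put $t_1=N/K$ and $t_2=N\log N$. By \eqref{count},
\begin{equation}\label{bulk}
\int_0^{t_1}\nu_N(t)\,dt\sim c_fN\log N\qquad\text{uniformly in }x .
\end{equation}
The mean of $\int_{t_1}^{t_2}\nu_N\,dt$ is $O(N\log(t_2/t_1))=o(N\log N)$. Finally, $\lambda(\nu_N(t_2)>0)\le NF(t_2)\to0$.

(iii) For $2^{j-1}<N\le2^j$ take $K=\log^2N$, $t_1=2^j/j^2$ and $t_2=2^jj^2$. Then \eqref{bulk} holds again, and $mt_1=o(N)$. It remains to show that, almost everywhere,
\[
R_j:=\int_{t_1}^\infty(\nu_{2^j}(t)-m)_+\,dt=o(j2^j).
\]
Put $e=e(2^j)$. By Lemma \ref{sep}, we have $\nu_{2^j}(t)\le m+F(t)/e$, and $\nu_{2^j}(t)\le m$ if $F(t)<e$. When $\eps_j\ge j^{-1/2}$, this gives $R_j=O(2^jj^{1/2}\log j)$ for every $x$.

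Now consider the remaining $j$. Since $\sum_j2^jF(t_2)<\infty$, almost every $x$ has $\nu_{2^j}(t_2)=0$ for large $j$. The mean of $(j2^j)^{-1}\int_{t_1}^{t_2}\nu_{2^j}\,dt$ is $O(\log j/j)$. By \eqref{series}, these functions have a finite sum over the remaining $j$ almost everywhere, so they tend to zero.
\end{proof}

\begin{proof}[Proof of Remark \ref{one}]
In the last proof it is enough to show that $F(t)<e/2$ implies $\nu_{2^j}(t)\le1$. If not, there are $y$ and $1\le l<2^j$ such that $y$ and $T^ly$ lie at distance less than $e/2$ from points $p,p'\in P$, respectively. The map $T^l$ is a translation between $p$ and $y$. So a one-sided limit $z$ of $T^l$ at $p$ satisfies $|z-p'|<e$. By induction on $l$, such a limit lies in $\{1\}\cup\bigcup_{1\le i\le l}T^iD$. Thus $z$ and $p'$ are distinct points of $D_{2^j}$, a contradiction.
\end{proof}

\section{Translation surfaces}

\subsection{Background}

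Put $g(x,y)=(2x,y/2)$ and $h_s(x,y)=(x+sy,y)$. After replacing $X$ by finitely many rotated copies, it suffices to consider the directions $(-s,1)$ with $s\in[0,1)$. Such a direction is vertical on $h_sX$. Write $\sys(Y)$ for the length of the shortest saddle connection of $Y$, and put
\[
\ell_j(s)=\sys(g^jh_sX).
\]

\begin{lemma}\label{systole}
Suppose that $h_sX$ has no vertical saddle connection. There is $u_0=u_0(s)$ such that, for all integers $i\ge0$ and $u\ge u_0$,
\[
\ell_{i+u}(s)\ge2^{-u/2}\quad\Longrightarrow\quad\eps_i\ge4^{-u}.
\]
\end{lemma}

\begin{proof}
Here constants may depend on $s$. Suppose that $\eps_i<4^{-u}$. Then two consecutive points of $D_{2^i}$ bound a piece of a segment of $I$ of length $O(2^{-i}4^{-u})$. On $h_sX$, each of them is joined to $\Sigma$ by a vertical segment of length $O(2^i)$. This gives a path from $\Sigma$ to $\Sigma$ with non-zero horizontal holonomy. Its length on $g^{i+u}h_sX$ is $O(2^{-u})$. The geodesic in its homotopy class contains a saddle connection, so $\ell_{i+u}(s)=O(2^{-u})$.
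\end{proof}

\subsection{Time spent in the thin part}

The next estimate is the main input for Theorem \ref{main2}(a). We use the system of inequalities of Eskin and Masur \cite{EM}; see also \cite{Ath}. The exponential rate $2^{-(1-o(1))L}$ corresponds to the dimension bound $\frac12$ of \cite{Mas,AAE}. For the form of $k_\gamma$ we need all constants to be polynomial in the loss $\eta$. We obtain this by using an exact eigenfunction of a fixed averaging step.

\begin{proposition}\label{thin}
There is $A$, depending only on the genus and on $\#\Sigma$, such that for all sufficiently small $\eta>0$ and all integers $n,B\ge0$ and $L\ge1$,
\begin{equation}\label{ld}
\lambda\Big(s:\ \#\{n\le j<n+L:\ell_j(s)\ge\eta^A\}\le B\Big)\le\eta^{-A(B+1)}e^{4\eta L}\,2^{-L}.
\end{equation}
Moreover $\sup_j\int_0^1\ell_j(s)^{-1/2}\,ds<\infty$.
\end{proposition}

Every family of saddle connections with disjoint interiors extends to a triangulation with vertex set $\Sigma$. Call the edges and closed triangles its \emph{cells}. Their number $M$ depends only on the genus and on $\#\Sigma$.

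A \emph{complex} $K$ is a non-empty set of cells of one such triangulation that contains the sides of its triangles. Its support is the union of its cells and $\Sigma$. Let $\partial K$ be the set of edges of $K$ that do not have a triangle of $K$ on both sides. This set depends only on $\supp K$, and is non-empty if $\area K<1$. Let $|K|$ be the length of the longest edge in $\partial K$. The following lemma is a variant of those in \cite{KMS,EM}.

\begin{lemma}\label{combine}
Let $K,K'$ be complexes of area less than one, with $\supp K\not\subset\supp K'$. Put $b=\max(|K|,|K'|)$. There is a complex $K''$ with more cells than $K'$, whose boundary edges have length at most $3b$, and such that
\[
\area K''\le\area K+\area K'+8Mb^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that all edges of $\partial K$ lie in $\supp K'$. Then some component of the complement of $\supp K'$ lies in $\supp K$. Add its cells to $K'$.

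Otherwise an edge of $\partial K$ contains a segment $\sigma$ with endpoints on $\supp K'$ and interior in a complementary component $U$. If $U$ contains the interior of a saddle connection of length at most $3b$, add that edge to $K'$. Assume that it contains none.

The completed universal cover $\widetilde U$ consists of Euclidean triangles glued along a tree. It is CAT(0), and geodesics between its vertices are chains of saddle connections. A lift of $\sigma$ cuts $\widetilde U$ into two convex parts. Each end of this lift is a vertex or lies in a boundary edge, which has length at most $b$. In each part, move from the two ends of $\sigma$ along these edges to vertices, and join the two vertices by a geodesic.

Both geodesics have length at most $3b$, so by assumption they consist of boundary edges. Together with the edges that contain the ends of $\sigma$, they form a simple loop of boundary edges of length at most $8b$. Thus $\widetilde U$ is a compact polygon of diameter at most $4b$. Each triangle in $U$ therefore has area at most $8b^2$. Add the cells of $U$ to $K'$.
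\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
We identify the complexes of all surfaces $Y$ in the $\mathrm{SL}_2(\mathbb R)$-orbit of $X$; this preserves their areas. Put $p=1-\eta$. For $\area K<1$ define
\[
\psi_Y(K)=\int_0^1\Big(\max_{v\in\partial K}|x_v+ty_v|\Big)^{-p}dt,
\]
where $(x_v,y_v)$ is the holonomy of $v$ on $Y$. Direct integration shows that, with lengths measured on $Y$,
\begin{equation}\label{psibound}
\tfrac12|K|^{-p}\le\psi_Y(K)\le8\eta^{-1}|K|^{-p}.
\end{equation}
Let $\varphi_l=gh_{l/4}$ for $l=0,1,2,3$, and put $P\Phi(Y)=\frac14\sum_l\Phi(\varphi_lY)$. The map $\varphi_l$ turns $x+ty$ into $2(x+\frac{l+t}4y)$. Hence we have the identity
\begin{equation}\label{eigen}
\tfrac14\sum_{l=0}^3\psi_{\varphi_lY}(K)=2^{-p}\psi_Y(K).
\end{equation}

\emph{Step 1: a system of inequalities.} For $1\le i\le M$ let $\mathcal K_i$ be the set of complexes with at least $i$ cells and area at most $3^{i-M-2}$. Let $V_i(Y)=\max_{K\in\mathcal K_i}\psi_Y(K)$. The maximum exists because there are only finitely many saddle connections of bounded length. Put $V_i=0$ if $\mathcal K_i$ is empty, and $V_{M+1}=0$.

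Let $K$ attain $V_i(Y)$, and let $K'\in\mathcal K_i$ have a different support. Put $b=\max(|K|,|K'|)$, measured on $Y$. By \eqref{eigen}, the choice of $K$, and \eqref{psibound},
\[
\psi_{\varphi_lY}(K')\le4\psi_Y(K')=4\min\big(\psi_Y(K),\psi_Y(K')\big)\le32\eta^{-1}b^{-p}.
\]
If $8Mb^2\le3^{-M-2}$, apply Lemma \ref{combine} to the pair in a suitable order. It gives $K''\in\mathcal K_{i+1}$ with $|K''|\le3b$, so $b^{-p}\le6V_{i+1}(Y)$. Otherwise $b^{-p}$ is bounded in terms of $M$. Complexes with the same support as $K$ have the same $\psi$. Using \eqref{eigen} again, we get
\[
PV_i\le2^{-p}V_i+C_1\eta^{-1}(V_{i+1}+1),\qquad C_1=C_1(M).
\]

\emph{Step 2: a Lyapunov function.} Put $\Lambda=C_1\eta^{-2}$ and $V=1+\sum_{i=1}^M\Lambda^iV_i$. Let $A_0=2M+2$ and $A=2A_0+4$. Since $2^{-p}\le\frac12(1+\eta)$, for small $\eta$ we have
\begin{equation}\label{drift}
PV\le\big(\tfrac12+\tfrac32\eta\big)V+\eta^{-A_0},\qquad V(X)\le\eta^{-A_0}.
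\end{equation}
A single saddle connection is a complex in $\mathcal K_1$, so $V\ge\max(1,\sys^{-1/2})$. It follows that
\begin{equation}\label{two}
PV\le\tfrac12e^{4\eta}V\ \text{ where }\sys\le2\eta^A,\qquad PV\le\tfrac12\eta^{-A}V\ \text{ everywhere}.
\end{equation}

\emph{Step 3: conclusion.} Let $s$ be uniform on $[0,1)$, and let $s_j$ be its truncation to $j$ digits in base $4$. The surfaces $X_j=g^jh_{s_j}X$ form a Markov chain with transition operator $P$. Since $g^jh_sX=h_tX_j$ for some $t\in[0,1]$, the numbers $\ell_j(s)$ and $\sys(X_j)$ agree up to a factor $2$. By \eqref{drift}, $\E V(X_j)\le\eta^{-A}$ for all $j$. With $\eta$ fixed, this proves the last assertion.

Let $B_l$ be the number of $j\in[n,n+l)$ with $\sys(X_j)>2\eta^A$. By \eqref{two}, the sequence
\[
V(X_{n+l})\,(2e^{-4\eta})^l\,\eta^{AB_l},\qquad l\ge0,
\]
is a supermartingale. On the set in \eqref{ld} we have $B_L\le B$. Since $V\ge1$, Markov's inequality gives \eqref{ld}.
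\end{proof}

\begin{proposition}\label{ae}
There is $\gamma<1$, depending only on $A$, such that for almost every $\theta$ the map $T_\theta$ satisfies \eqref{series} and $W(N/k_\gamma(N),N)\to\infty$.
\end{proposition}

\begin{proof}
Put $\gamma_0=1-\frac1{4A+3}$ and fix $\gamma_0<\gamma_1<\gamma<1$. For large $j$ let
\[
L=\lfloor\log_2j+(\log j)^{\gamma_1}\rfloor,\qquad\eta=L^{-1/(4A+3)},\qquad B=\lfloor\eta^{-4A-1}\rfloor .
\]
Let $u$ be the least integer with $2^{-u/2}\le\eta^A$, so that $4^{-u}\ge\eta^{4A}/4$. Apply \eqref{ld} with $n=j-L+1+u$. Its right side is at most $2^{-L}\exp(5L^{\gamma_0})$, which is summable in $j$.

By the Borel--Cantelli lemma and Lemma \ref{systole}, for almost every $s$ and all large $j$, more than $B$ indices $i\in(j-L,j]$ satisfy $\eps_i\ge4^{-u}$. Therefore
\[
\sum_{j-L<i\le j}\eps_i\ge\frac1{4\eta}\to\infty .
\]
For $2^j\le N<2^{j+1}$ and large $j$ we have $k_\gamma(N)\ge2^L$. So this sum is at most $W(N/k_\gamma(N),N)$.

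For \eqref{series}, take instead $u=\lfloor\frac14\log_2j\rfloor$. By Lemma \ref{systole}, for large $j$ the inequality $\eps_j<j^{-1/2}$ forces $\ell_{j+u}(s)<2^{-u/2}$. By the last assertion of Proposition \ref{thin}, the set of such $s$ has measure $O(j^{-1/16})$. Since $\sum_jj^{-17/16}\log j<\infty$, the series \eqref{series} converges for almost every $s$.
\end{proof}

\subsection{The functions $\frac1x$ and $x^{-\beta}$}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}(a)]
The quantity $W(N/K,N)$ is non-decreasing in $K$, and $k_\gamma(N)\le\log^2N$ for large $N$. So Proposition \ref{ae} verifies the hypotheses of all three parts of Theorem \ref{gen}.
\end{proof}

For the negative result we use Khinchin's theorem for cylinders \cite[Theorems 1.7 and 1.9]{MTW}, which builds on \cite{Cha}. It says that every $X$ has a constant $a>0$ with the following property. \emph{Let $l\phi(l)$ be positive and decreasing, with $\sum_ll\phi(l)=\infty$. Then for almost every $\theta$ there are cylinders of area at least $a$ and arbitrarily large circumference $l$ whose direction is within $\phi(l)$ of $\theta$.}

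\begin{proof}[Proof of Theorem \ref{main2}(b)]
Take $\phi(l)=(l^2\log l\,\log\log l)^{-1}$ for large $l$. Given a cylinder as above, put
\[
N=\big\lceil l\log l\,\sqrt{\log\log l}\,\big\rceil,\qquad t=l^\beta\log\log\log l .
\]
Let $\tau$ bound the return time to $I$. The cylinder has width at least $a/l$. During time $(N+2)\tau$, a trajectory drifts across it by only $o(1/l)$.

The set $\{f>t\}$ consists of boundedly many segments of length $o(1/l)$. Consider the points in the middle third of the cylinder whose trajectory meets this set at a time in $[-\tau,(N+1)\tau]$. They lie in boundedly many annuli of width $o(1/l)$, and so have area $o(1)$. Flow the other points of the middle third back to $I$. We obtain a set $E\subset[0,1)$, of measure bounded below, on which $f(T_\theta^ix)\le t$ for $0\le i<N$.

On $E$ we have $S_N^{k(N)}(f)\le S_N(\min(f,t))$. The mean of the right side over $[0,1)$ is
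\[
O(Nt^{1-1/\beta})=O(Nl^{\beta-1}\log\log\log l).
\]
This is $o(d_N)$, because $N/k(N)$ is at least a constant times $l\sqrt{\log\log l}$. By Markov's inequality, $S_N^{k(N)}(f)=o(d_N)$ on a set of measure bounded below. So \eqref{unif} fails in measure.

Now let $k=k(N)$ and $t'=c_f(N/3k)^\beta$. The mean of $\nu_N(t')$ is asymptotic to $3k$, so some $x$ has $\nu_N(t')\ge2k$. At this point $S_N^k(f)(x)\ge kt'$, which is a fixed multiple of $d_N$. Hence no normalisation gives a uniform law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Billiards are a special case of Theorems \ref{main1} and \ref{main2}. Let $\pi$ be an irreducible permutation and $(l_i)$ a length vector, and put $\tau_i=\pi(i)-i$. Form the usual suspension polygon, with sides $(l_i,\tau_i)$ in the original order on top and in the permuted order below. Its horizontal diagonal is a section. For small $s$, the return map in direction $(-s,1)$ has permutation $\pi$ and lengths $l_i+s\tau_i$. The conclusions therefore hold almost everywhere on each line parallel to $\tau$ in the simplex of lengths. Apply Fubini's theorem.
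\end{proof}

\section{Slit tori}

\subsection{Background}

We assume that $1,\alpha,b$ are rationally independent. Then $X_b$ has no saddle connection in direction $(\alpha,1)$, and $T_{\alpha,b}$ is minimal. Let $a_i$ and $p_i/q_i$ be the partial quotients and convergents of $\alpha$, indexed so that $q_0=1$ and $q_{i+1}=a_{i+1}q_i+q_{i-1}$. Put $\delta_i=|q_i\alpha-p_i|$ and $\delta_{-1}=1$. We use the standard relations $q_{i+2}\ge2q_i$ and
\[
\delta_{i-1}=a_{i+1}\delta_i+\delta_{i+1},\qquad\frac1{2q_{i+1}}<\delta_i<\frac1{q_{i+1}},\qquad\|l\alpha\|\ge\delta_i\ \text{ for }0<|l|<q_{i+1},
\]
where $\|\cdot\|$ is the distance to $\Z$. Bounded distortion of the Gauss map gives the following fact.
\begin{itemize}
\item[(R)] For uniformly distributed $\alpha$, conditionally on any finite set of the other partial quotients, the probability that $a_i=a$ is comparable to $a^{-2}$, with absolute constants.
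\end{itemize}
For almost every $\alpha$ we have $\log q_n=O(n)$, and $a_n\le n\log^2n$ for large $n$. Below, $C$ and $C_i$ denote absolute constants.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{slit}(a)]
By Theorem \ref{gen}(i), it suffices to show that $W(N/k(N),N)\to\infty$.

\emph{Step 1: a lower bound for $W$.} Let $\rho(y)$ be the least of the numbers $\|l\alpha\|$ for $0<|l|\le y$ and $\|b-l\alpha\|$ for $|l|\le y$. We can take for $D$ the points lying over $0$, $-\alpha$ and $-b$. Then $e(n)\ge\frac12\rho(2n+2)$. Consequently, for $y\ge8$,
\begin{equation}\label{rho}
\eps_j\ge y\rho(y)/16\qquad\text{when }y/8<2^j\le y/4 .
\end{equation}

Let $l_i$ minimise $\|b-l\alpha\|$ over $|l|\le q_i/4$. Call $i$ \emph{thin} if $\|b-l_i\alpha\|<1/(8q_i)$. Suppose that $i$ and $i+1$ are both thin, and put $l=l_{i+1}-l_i$. Then $q_i\|l\alpha\|+|l|\delta_i<\frac14+\frac12$. If $p$ is the integer nearest to $l\alpha$, this forces $lp_i=q_ip$. So $l=n_iq_i$ for an integer $n_i$. Put $v_i=|n_i|/a_{i+1}$ in this case, and $v_i=1$ in all other cases.

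We claim that $y\rho(y)\ge v_i/32$ for some $y\in[q_i/4,q_{i+1}/4]$. If $i$ or $i+1$ is not thin, take the corresponding endpoint. If both are thin and $n_i\ne0$, take $y=|n_i|q_i/2$. Then $|l_{i+1}|>y$, so
\[
\rho(y)\ge\delta_i-\frac1{8q_{i+1}}\ge\frac3{8q_{i+1}},
\]
and the claim follows. Each $j$ in \eqref{rho} arises from a bounded number of indices $i$. Hence, for large $n$,
\begin{equation}\label{vW}
\sum_{n\le i<n'}v_i\le C_0\,W(q_n/32,q_{n'}).
\end{equation}

\emph{Step 2: integration in $b$.} Fix $\alpha$. The \emph{state} of $b$ at $i$ records whether $i$ is thin, together with $l_i$ if it is and $\lfloor q_ib\rfloor$ if it is not. A state confines $b$ to an arc of length at most $1/q_i$. There are at most $3q_n$ states at $n$, and each state at $i$ has at most $Ca_{i+1}$ successors. A transition between thin states is determined by $n_i$.

So, for $z\ge1$, the sum of $e^{-zv_i}$ over the successors of a state is at most
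\[
1+2\sum_{l\ge1}e^{-zl/a_{i+1}}+Ca_{i+1}e^{-z}\le1+Ca_{i+1}/z .
\]
Therefore
\begin{equation}\label{intb}
\int_0^1\exp\Big(-z\sum_{n\le i<n'}v_i\Big)db\le\frac{3q_n}{q_{n'}}\prod_{n<i\le n'}\Big(1+\frac{Ca_i}z\Big).
\end{equation}

\emph{Step 3: integration in $\alpha$.} Given $B$ and $\kappa$, let $E_n$ be the set of $(\alpha,b)$ for which some $n'\ge n$ satisfies
\[
Q:=q_{n'+1}/q_{n-1}\ge\kappa\qquad\text{and}\qquad\sum_{n\le i<n'}v_i\le B .
\]
We have $q_n/q_{n'}\le4a_na_{n'+1}/Q$ and $Q\ge a_n\cdots a_{n'+1}$. Also $Q^{-1}\le\kappa^{\eta-1}Q^{-\eta}$ when $Q\ge\kappa$ and $\eta\in(0,1)$. By \eqref{intb} and Markov's inequality, the measure of $E_n$ is at most
\[
Ce^{zB}\kappa^{\eta-1}\sum_{n'\ge n}\E\Big[a_n^{1-\eta}a_{n'+1}^{1-\eta}\prod_{n<i\le n'}a_i^{-\eta}\Big(1+\frac{Ca_i}z\Big)\Big].
\]

By (R), given the preceding partial quotients, $a_i^{1-\eta}$ has mean at most $C/\eta$, and $a_i^{-\eta}$ has mean at most $1-\eta/C$. Take $z=C_2\eta^{-2}$ with $C_2$ large. Then each factor in the product has conditional mean at most $1-\eta/2C$. The measure of $E_n$ is thus at most
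\[
C\eta^{-3}\exp(C_2B\eta^{-2})\,\kappa^{\eta-1}.
\]
Choose $\eta=(\log n)^{-1/3}$ and $\kappa=\kappa_n=n\exp\big((C_2B+3)(\log n)^{2/3}\big)$. The bound becomes $O\big(n^{-1}\log n\,\exp(-(\log n)^{2/3})\big)$, which is summable. So almost every $(\alpha,b)$ lies in only finitely many $E_n$, for every integer $B$.

\emph{Step 4: conclusion.} Given a large $N$, let $n$ be least with $q_n\ge32N/k(N)$, and let $n'$ be largest with $q_{n'}\le N$. Then $n\to\infty$, $n=O(\log N)$ and $n'\ge n-1$. By the hypothesis on $k$, we have $Q>k(N)/32\ge\kappa_n$. Since $q_n/q_{n-1}\le2n\log^2n<\kappa_n$, it follows that $n'\ge n$. As $(\alpha,b)\notin E_n$, inequality \eqref{vW} gives $C_0W(N/k(N),N)>B$. Here $B$ is arbitrary.
\end{proof}

\subsection{The lower bound}

Expand $b/2$ greedily in the numbers $\delta_i$:
\[
r_0=b/2,\qquad c_i=\lfloor r_i/\delta_i\rfloor,\qquad r_{i+1}=r_i-c_i\delta_i .
\]
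Then $r_i<\delta_{i-1}$ and $c_i\le a_{i+1}$. The next lemma uses Veech's observation that shortening the slit by $2\delta_i$ changes the cocycle by a coboundary \cite{Vee69}.

\begin{lemma}\label{split}
There are $K\ge5$ and $\eta\in(0,\frac18)$, depending only on $\beta$, with the following property. Let $n\ge1$, $n'>n+8$, $N=q_{n'}$ and $k\ge0$. Suppose that
\[
c_n=\dots=c_{n+7}=0,\qquad\sum_{n\le i<n'}\frac{c_i}{a_{i+1}}\le\eta,\qquad Nr_{n'}\le\eta,\qquad K(k+1)\le N\delta_{n+8}.
\]
Put $\Delta=5^{-\beta}N^\beta(k+1)^{1-\beta}$. Then each of the sets $\{S_N^k(f_\beta)\le\Delta\}$ and $\{S_N^k(f_\beta)\ge3\Delta\}$ has measure at least $\frac14$.
\end{lemma}

\begin{proof}
The arc $[-2r_i,-2r_{i+1})$ is a disjoint union of $c_i$ sets of the form $B\cup(B+q_i\alpha)$, where $B$ is an arc of length $\delta_i$. Let $H_i$ be the sum of $1_{B+l\alpha}$ over these arcs $B$ and over $1\le l\le q_i$. Put $H=\sum_{i<n'}H_i$. By telescoping,
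\begin{equation}\label{cob}
1_{[-b,0)}(x)\equiv1_{[-2r_{n'},0)}(x)+H(x)+H(x+\alpha)\pmod2 .
\end{equation}
Put $\rho=K(k+1)/N$. We show that $H$ is constant on most of $(0,\rho)$.

First let $i<n$. Since $\sum_{i<n}a_{i+1}q_i\le2q_n$, the discontinuities of $H_i$ have the form $l\alpha-2r_n$ with $|l|\le5q_n<q_{n+6}$. We have $r_n=r_{n+8}<\delta_{n+7}$. So for $l\ne0$ these points are at distance at least $\delta_{n+5}-2\delta_{n+7}\ge\delta_{n+8}\ge\rho$ from $0$. The point with $l=0$ lies to the left of $0$. Hence $H_i$ is constant on $(0,\rho)$.

Now let $n\le i<n'$ with $c_i\ge1$. Then $H_i$ is supported on the arcs $[-2r_i,0)+l\alpha$ with $0\le l<q_i$. Their length is
\[
2r_i\le4c_i\delta_i\le4\delta_{i-1}c_i/a_{i+1}\le\delta_{i-1}/2 .
\]
Their right endpoints are $\delta_{i-1}$-separated and include $0$. So at most $2\rho/\delta_{i-1}$ of them meet $(0,\rho)$, and they cover at most $8\rho c_i/a_{i+1}$ of it. Altogether, $H$ is constant on $(0,\rho)\setminus Z$ for a set $Z\subset(0,\rho)$ with $\lambda(Z)\le8\eta\rho$.

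Call $x\in\T$ \emph{good} if the points $x+l\alpha$, $0\le l<N$, avoid $[-2r_{n'},0]$, and at most $k$ of them lie in $Z$. By Markov's inequality, the good points have measure at least $1-2\eta-8\eta K$. This is at least $\frac12$ if $\eta$ is small in terms of $K$.

Let $x$ be good. By \eqref{cob}, the function $(y,i)\mapsto i+H(y)\bmod2$ is constant along the first $N$ iterates of each lift of $x$. So one lift is on sheet $0$ at every visit to $(0,\rho)\setminus Z$, and the other lift is on sheet $1$ at every such visit.

We apply the Denjoy--Koksma inequality to the base rotation at time $N=q_{n'}$. It gives at least $5k+3$ visits to $(0,5(k+1)/N)$. For the first lift, at least $3(k+1)$ of them lie outside $Z$ and survive trimming. Hence its trimmed sum is at least $3\Delta$.

For the second lift, all non-zero terms coming from $(0,\rho)$ are trimmed. Its trimmed sum is therefore at most
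\[
N\int_\rho^1x^{-\beta}dx+2\rho^{-\beta}\le\Big(\frac{K^{1-\beta}}{\beta-1}+2K^{-\beta}\Big)N^\beta(k+1)^{1-\beta}.
\]
This is at most $\Delta$ when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slit}(b)]
We show that the hypotheses of Lemma \ref{split} hold infinitely often. Take $K$ and $\eta$ from that lemma, and fix $t\ge9$ with $2^{-\lfloor t/2\rfloor}\le\eta$. It is convenient to let $r_0$ be uniform on $[0,1)$, and to restrict to $r_0<\frac12$ at the end. The positive constants $\sigma_1,\sigma_2,c$ will be chosen small, in this order. For large $n$ put
\[
L=\lfloor\sigma_1\log n\rfloor,\quad m=\lfloor\sigma_2(\log n)^{2/3}\rfloor,\quad U=\lfloor L/m\rfloor,\quad A=\frac\eta{m+1},\quad\kappa=n\exp\big(2c(\log n)^{2/3}\big).
\]

\emph{Step 1: admissible blocks.} Put $i_*=n+t+L$, $n'=i_*+1$ and $n''=n'+t$. The \emph{block} $[n,n'')$ consists of $t$ initial indices, $L$ middle indices, the index $i_*$, and $t$ final indices. Let $S$ be a set of $m$ middle indices, and let $u=(u_i)_{i\in S}$ consist of integers in $(U,2U]$. Define $G(S,u)$ to be the set of $\alpha$ such that
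\begin{enumerate}
\item[(1)] $a_{i+1}=1$ at the initial indices, and $2^{u_i}\le a_{i+1}<2^{u_i+1}$ for $i\in S$;
\item[(2)] $Q:=q_{i_*}/q_n\le\sqrt n$;
\item[(3)] $\kappa/Q\le a_{n'}\le2\kappa/Q$, and $a_{i+1}=1$ at the final indices.
\end{enumerate}
A digit string $(c_i)_{n\le i<n''}$ is \emph{admissible} for $\alpha$ if, for some $S$ and $u$, we have $\alpha\in G(S,u)$, $1\le c_i\le Aa_{i+1}$ for $i\in S\cup\{i_*\}$, and $c_i=0$ for all other $i$.

Suppose that the digits of $r_0$ on the block are admissible, and put $N=q_{n'}$. The first two hypotheses of Lemma \ref{split} are immediate. The third holds because $r_{n'}=r_{n''}<1/q_{n''}\le\eta/N$. For the fourth, note that $N\ge\kappa q_n$ and $\delta_{n+8}\ge2^{-10}/q_n$, so $N\delta_{n+8}\ge2^{-10}\kappa$. For almost every $\alpha$ we have $\log N=O(n)$. By the assumed bound on $k$, it follows that $2^{-10}\kappa\ge K(k(N)+1)$ for large $n$.

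\emph{Step 2: the probability of one string.} Given $\alpha$ and $c_0,\dots,c_{n-1}$, the remainder $r_n$ is uniform on $[0,\delta_{n-1})$ or on $[0,\delta_n)$. This follows by induction on $n$. An admissible string has $c_n=0$ and $c_i<a_{i+1}$ throughout. So it corresponds to an interval of values of $r_n$ that has length $\delta_{n''-1}$ and lies in $[0,\delta_n)$. Its conditional probability is thus at least $q_n/2q_{n''}$. Put
\[
Y_n(\alpha)=\frac{q_n}{2q_{n''}}\,\#\{\text{strings admissible for }\alpha\}.
\]
Then $Y_n$ depends only on $a_1,\dots,a_{n''}$. It is a lower bound for the conditional probability that the digits on the block are admissible. In particular $0\le Y_n\le1$.

\emph{Step 3: the mean of $Y_n$.} Condition on $a_1,\dots,a_n$ and fix $S$ and $u$. Constants implied by $\gg$ may depend on $t$. By (R), condition (1) has probability $\gg\prod_{i\in S}(C^{-1}2^{-u_i})$.

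Given (1), the indices in $S$ contribute at most $3L$ to $\sum_i\log(a_{i+1}+1)$. By (R), each other middle index contributes at most $C$ in mean. So $\log Q\le CL$ with conditional probability at least $\frac12$, for large $n$. Choosing $\sigma_1$ small makes this imply (2). Given all partial quotients up to $a_{i_*}$, condition (3) has probability $\gg Q/\kappa$.

On $G(S,u)$ we have $q_n/q_{n''}\gg1/\kappa$. For large $n$ also $A2^U\ge1$ and $A\kappa/Q\ge1$. So the number of admissible strings supported on $S\cup\{i_*\}$ is at least
\[
\frac{A\kappa}{2Q}\prod_{i\in S}\frac{A2^{u_i}}2 .
\]
When we multiply these estimates, the factors $2^{u_i}$ and $Q$ cancel. Each pair $(S,u)$ contributes $\gg(A/C)^mA/\kappa$ to the mean.

Different sets $S$ give different strings, and for fixed $S$ the sets $G(S,u)$ are disjoint. There are $\binom LmU^m\ge U^{2m}$ pairs. Hence
\[
\E[Y_n\mid a_1,\dots,a_n]\gg\frac A\kappa\Big(\frac{AU^2}{C}\Big)^m .
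\]
As $n\to\infty$ we have $AU^2\to\eta\sigma_1^2/\sigma_2^3$; this is the origin of the exponent $\frac23$. Choose $\sigma_2$ so that this limit exceeds $Ce^2$, and then take $c<\sigma_2/2$. For large $n$ we obtain
\[
\E[Y_n\mid a_1,\dots,a_n]\ge e^m/\kappa\ge1/n .
\]

\emph{Step 4: conclusion.} Divide the large indices into consecutive blocks, starting at $n_1<n_2<\cdots$. Then $n_v=O(v\log v)$, so $\sum_v1/n_v=\infty$. We use L\'evy's form of the Borel--Cantelli lemma: a series of adapted variables with values in $[0,1]$ diverges almost surely on the set where the series of their conditional means diverges.

Applied to $\alpha$, it shows that $\sum_vY_{n_v}(\alpha)=\infty$ for almost every $\alpha$. Applied to $r_0$ for such an $\alpha$, it shows that almost every $r_0$ has admissible digits on infinitely many blocks. By Step 1, the conclusion of Lemma \ref{split} then holds with $k=k(N)$ for infinitely many $N$. This excludes a weak law for every normalisation.
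\end{proof}

\end{document}
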